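\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\hn}[1]{\Vert#1\Vert_{H^1}}
\newcommand{\scalar}[1]{\langle #1\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\DP}{D_{\rm Poin}}
\newcommand{\DL}{D_{\rm Poin}^{\rm Lin}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{{\rm Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj*}{Sharp KLS Conjecture}
\newtheorem*{dfn*}{Definition}
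\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Sharp KLS Conjecture for\\ Generalized Orlicz Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By how much can a non-linear test function outperform the linear ones in the Poincar\'e inequality of a convex body? The recent solution of the Kannan--Lov\'asz--Simonovits conjecture bounds the gain in the Rayleigh quotient by a universal factor, and the optimal factor is now conjectured to be $5$. We confirm this value, in all sufficiently high dimensions, for arbitrary affine images of generalized Orlicz balls
\[
K=\Big\{x\in\Real^n\;;\;\sum_{i=1}^nV_i(x_i)\le E\Big\},
\]
and show that it is optimal already in this class. The convex functions $V_i$ need not be even, smooth or equal to one another. We only ask that, once normalized, they share some finite upper bound. The result follows from an asymptotically exact formula for the spectral gap of $K$ in isotropic position. We also prove that $K$ itself has the same spectral gap as the associated product measure, up to a factor $1+o(1)$.
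\end{abstract}

\section{Introduction}

\subsection{The Constant in the Kannan--Lov\'asz--Simonovits Inequality}

For a probability measure $\mu$ on $\Real^n$, let $\DP(\mu)$ be the least constant such that
\[
\Var_\mu(f)\le\DP(\mu)^2\int|\nabla f|^2d\mu\qquad\text{for all locally Lipschitz }f .
\]
Restricting to linear $f$ gives the smaller constant $\DL(\mu)=\norm{\Cov_\mu}_{op}^{1/2}$. We write $\lambda_K$ for the uniform probability measure on a convex body $K$, so that $\DP(\lambda_K)^{-2}$ is the first positive Neumann eigenvalue of $K$.

Kannan, Lov\'asz and Simonovits (KLS) \cite{KLS} predicted that hyperplanes solve the isoperimetric problem in a convex body up to a universal factor. An equivalent statement is that $\DP(\mu)\le C\DL(\mu)$ for every log-concave $\mu$. This was proved in 2026 by Bizeul--Klartag--Lehec \cite{BKL}, Song--Zhang \cite{SZ} and Balasubramanian--Kasiviswanathan \cite{BK}.

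The question of the best $C$ remains. The exponential law has $\DP=2\DL$, and one might expect it to be extremal. However, E.~Milman \cite{Mil} reports an example of P.~Bizeul which shows that $C\ge\sqrt5$. Milman also conjectures an inequality for the moment map, whose consequence would be:

\begin{conj*}
Every log-concave probability measure $\mu$ on $\Real^n$ satisfies
\begin{equation}\label{eq:conj}
\DP(\mu)\le\sqrt5\;\DL(\mu).
\end{equation}
\end{conj*}

\subsection{Previously Known Results}

For general $\mu$, the proof in \cite{Mil} gives $C^2\le161$, and it is indicated there that the method of \cite{BK} yields $C^2\le16$. Optimal constants are known for special test functions: see Chen--Klartag \cite{CK} for $|x|^2$, and Letwin \cite{Let} for quadratic forms.

Generalized Orlicz balls served as a test case for the original conjecture. Kolesnikov and Milman \cite{KM} confirmed it for them without any symmetry assumption, at certain levels $E$ and under a growth condition on the $V_i$. They transferred concentration from a product measure to its level set. Further estimates for these bodies are due to Barthe--Wolff \cite{BW} and Bonnefont--Joulin \cite{BJ}. None of these arguments identifies the optimal constant. In particular, the passage through concentration in \cite{KM} loses a numerical factor at each step.

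\subsection{Generalized Orlicz Balls}

Let $V_i:\Real\to\Real$ be convex functions tending to $+\infty$ at $\pm\infty$. Set $V(x):=\sum_iV_i(x_i)$, and let $E>\min V$. Following \cite{KM}, we call $K=\{V\le E\}$ a \emph{generalized Orlicz ball}. After translating and subtracting constants, $V_i(0)=\min V_i=0$. Let $X_i$ be independent with laws $\mu_i\propto e^{-V_i(y)}dy$, let $\sigma_i^2:=\Var X_i$, and put $\mu:=\otimes_i\mu_i$.

The body does not change when $V$ and $E$ are multiplied by the same $\tau>0$. There is exactly one such rescaling for which
\begin{equation}\label{eq:level}
E=E_V:=1+\sum_{i=1}^n\E V_i(X_i).
\end{equation}
Indeed, if $\E_\tau$ denotes expectation for the weight $e^{-\tau V}$, then $\tau\mapsto1/\tau+\E_\tau V$ decreases continuously from $\infty$ to $0$. We always assume (\ref{eq:level}), which thus places no restriction on $K$.

\begin{dfn*}
Let $\Lambda:[0,\infty)\to[0,\infty)$ be non-decreasing. We say that $K$ has growth $\Lambda$ if $V_i(\sigma_iy)\le\Lambda(|y|)$ for all $i$ and all $y\in\Real$.
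\end{dfn*}

The function $\Lambda$ may increase arbitrarily fast, and every generalized Orlicz ball has some growth $\Lambda$. The content of our assumption is that $\Lambda$ is held fixed as the dimension increases.

\subsection{Simplified Main Results}

\begin{thm}[Simplified Main Theorem]\label{thm:intro}
For every $\Lambda$ there exists $n_0$ such that the following holds for $n\ge n_0$. If $\Omega\subset\Real^n$ is an invertible affine image of a generalized Orlicz ball of growth $\Lambda$, then
\[
\DP(\lambda_\Omega)\le\sqrt5\;\DL(\lambda_\Omega).
\]
This statement is false for every constant smaller than $\sqrt5$.
\end{thm}

When the body is left in its original position, nothing is lost in passing from the product measure to its level set:

\begin{thm}[From product measure to level set]\label{thm:ensembles}
For every $\Lambda$ and $\eps>0$ there exists $n_0$ such that every generalized Orlicz ball $K$ of growth $\Lambda$ and dimension $n\ge n_0$ satisfies
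\[
1-\eps\le\frac{\DP(\lambda_K)}{\max_i\DP(\mu_i)}\le1+\eps,
\qquad
\DP(\lambda_K)\le(2+\eps)\DL(\lambda_K).
\]
\end{thm}

\begin{rem}
We do not prove (\ref{eq:conj}) for general log-concave measures, nor for Orlicz balls of dimension below $n_0(\Lambda)$. We give no estimate of $n_0$.
\end{rem}

Here are two examples, which are verified in Subsection \ref{subsec:examples}.

\begin{example}\label{ex:1}
Let $V_i(y)=y_+^{p_i^+}+y_-^{p_i^-}$ with $p_i^\pm\in[1,P]$, as in \cite{KM}, and let $n/P\le E\le Pn$. Both theorems apply to $\{V\le E\}$, with $\Lambda$ depending only on $P$.
\end{example}

\begin{example}\label{ex:2}
Let all the $V_i$ equal $y+t(e^{ay}-1)$ for $y\ge0$ and $k|y|$ for $y<0$, and let $E=E_V$. For small $t$ and large $k$, the body $K$ is a slightly bent simplex. Its isotropic image $\Omega$ satisfies
\[
\lim_{a\uparrow1/2}\ \liminf_{t\downarrow0}\ \liminf_{k\to\infty}\ \liminf_{n\to\infty}\ \DP(\lambda_\Omega)^2=5 .
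\]
\end{example}

\subsection{Method of Proof}

We apply the Reilly formula \cite{Rei} to the first Neumann eigenfunction and estimate the result one coordinate at a time, as Helffer \cite{Hel} did for spin systems. For a convex body, all of the curvature sits on the boundary. The main step is to show that, for each single coordinate, the boundary term acts like the potential $V_i''$.

To this end we use a bounded number of randomly chosen coordinates as a heat bath. A function of bounded energy barely depends on them, and averaging them out produces a one-dimensional weight $e^{-\beta V_i}$. The constraint $V\le E$ forces $\beta\ge1-o(1)$, even for functions supported on sets of exponentially small measure. Finally, isotropic normalization stretches one direction, and this raises the squared Poincar\'e constant by at most $1$. Thus $5=4+1$, where $4$ is the one-dimensional constant.

The KLS theorem is not used. Example \ref{ex:2} is modelled on the suspension construction of \cite{BKL}; as noted above, the lower bound $5$ for general log-concave measures is Bizeul's.

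\smallskip
Section \ref{sec:results} contains the precise statements, and Section \ref{sec:1D} the one-dimensional estimates. Section \ref{sec:additive} computes the covariance of $K$ and bounds its Poincar\'e constant from below. The heat bath is constructed in Section \ref{sec:bath}, and the proofs are completed in Section \ref{sec:proofs}.

\section{Statement of Results}\label{sec:results}

From now on $K$ has growth $\Lambda$, and the coordinates are rescaled so that $\sigma_i=1$. The positive constants $c,C,\gamma$ depend only on $\Lambda$. The symbol $o(1)$ denotes a quantity tending to $0$ as $n\to\infty$, uniformly over all such $K$. Set
\[
m_i:=\E V_i,\qquad P_i:=\DP(\mu_i)^2,\qquad\xi_i:=\Cov(X_i,V_i(X_i)),
\]
\[
N:=\Var_\mu V,\qquad\Sigma^2:=N-|\xi|^2,\qquad A:=\Id-\frac{\xi\otimes\xi}N .
\]
We shall see that $cn\le N\le Cn$ and $\Sigma^2\ge\gamma N$. Hence $\gamma\,\Id\le A\le\Id$, and $A^{-1}=\Id+\xi\otimes\xi/\Sigma^2$.

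For an \emph{additive} function $f(x)=\sum_if_i(x_i)$ with $f_i\in H^1(\mu_i)$, define
\[
\cQ(f):=\Var_\mu f-\frac{\Cov_\mu(f,V)^2}N,\qquad
\cE(f):=\sum_i\E(f_i')^2-\frac1N\Big(\sum_i\xi_i\E f_i'\Big)^2 .
\]
Let $\Gamma$ be the supremum of $\cQ(f)/\cE(f)$ over non-constant additive $f$. Its definition involves only one-dimensional integrals.

\begin{thm}[Main Theorem]\label{thm:main}
We have $\norm{\Cov_{\lambda_K}-A}_{op}=o(1)$. If $\Omega$ is an affine image of $K$ with identity covariance, then
\[
\DP(\lambda_\Omega)^2=\Gamma+o(1).
\]
\end{thm}

\begin{prop}\label{prop:Gamma}
$\displaystyle\Big(1-\frac Cn\Big)\max_iP_i\le\Gamma\le\max_iP_i+\frac{|\xi|^2}N\le5-\gamma$.
\end{prop}

The upper bounds in our theorems come from a transfer principle. Call $K$ \emph{smooth} if each $V_i$ is $C^\infty$ and $V_i''(y)\le n^3\Lambda(|y|)$. For smooth $K$ we relax (\ref{eq:level}) to $|E-E_V|\le1$. Subsection \ref{subsec:smoothing} reduces everything to this case. We write
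\[
\int g:=\int g\,d\lambda_K,\qquad
\oint g:=\frac1{\Vol K}\int_{\partial K}g\,\frac{d\mathcal H^{n-1}}{|\nabla V|},
\]
so that $\int\dv w=\oint\scalar{w,\nabla V}$. Let $\norm\cdot$ be the norm of $L^2(\lambda_K)$, and $\hn g^2:=\norm g^2+\norm{\nabla g}^2$. For vector fields these squared norms are summed over the components. We compare the quadratic forms
\[
q_i(u):=\E\big[(u')^2+V_i''u^2\big]\quad\text{on }(\Real,\mu_i),
\qquad
\cB_i(g):=\int(\partial_ig)^2+\oint V_i''(x_i)g^2\quad\text{on }K .
\]

\begin{thm}[Main Technical Theorem]\label{thm:tech}
Let $\eps>0$ and $D\ge1$, and let $K$ be smooth with $n\ge n_0(\Lambda,\eps,D)$. There is a function $\chi:K\to[0,1]$, with $|\nabla\chi|\le\eps$ and $\lambda_K\{\chi\ne1\}\le\eps$, which has the following property.

Suppose that $\Gamma_i,\kappa_i\in[0,D]$ and $a_i,a_i'\in[-D,D]$ satisfy
\begin{equation}\label{eq:hyp}
\E u^2+2s\,\E(a_iu+a_i'u')\le\Gamma_i\,q_i(u)+\kappa_is^2
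\qquad\forall u\in C_c^\infty(\Real),\ s\in\Real ,
\end{equation}
where the expectations are with respect to $\mu_i$. Then for every smooth vector field $v$ on $K$ and every Lipschitz $\phi$ vanishing on $\{\chi=0\}$,
\begin{multline*}
\norm v^2+\frac2{\sqrt n}\sum_i\int\phi\,(a_iv_i+a_i'\partial_iv_i)\\
\le(1+\eps)\sum_i\Gamma_i\cB_i(v_i)+\frac{\sum_i\kappa_i}n\norm\phi^2+\eps\big(\hn v^2+\hn\phi^2\big).
\end{multline*}
\end{thm}

\section{Properties of the One-Dimensional Factors}\label{sec:1D}

\subsection{Uniform Bounds}

Let $\cC$ be the set of convex $U:\Real\to\Real$ such that $U(0)=\min U=0$, $U(y)\le\Lambda(|y|)$, and the probability measure proportional to $e^{-U}$ has variance $1$. Thus $V_i\in\cC$.

A log-concave density with mean $0$ and variance $1$ is bounded above by $Ce^{-c|y|}$, and below by $c$ on $[-c,c]$, with universal constants (see e.g.\ \cite[Section 5]{LV}). Hence $U(y)\ge c|y|-C$ for $U\in\cC$. By convexity the members of $\cC$ are uniformly Lipschitz on each bounded interval, so $\cC$ is compact under locally uniform convergence.

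The quantities $\E_\tau U$, $\Var_\tau U$ and $\Var U-\Cov(X,U(X))^2$ are continuous in $U\in\cC$ and $\tau>0$. They are positive, because no member of $\cC$ is affine. So they are bounded above and away from $0$, locally uniformly in $\tau$. This gives the bounds on $N$ and $\Sigma$ stated above, as well as
\begin{equation}\label{eq:basic}
|\xi_i|\le C,\qquad cn\le E\le Cn,\qquad\sum_i|x_i|\le Cn\quad\forall x\in K .
\end{equation}

\subsection{The Spectral Gap}

Consider a probability measure proportional to $e^{-U}$, where $U$ is smooth and convex, and let $P(U)$ be its squared Poincar\'e constant. For $u\in C_c^\infty(\Real)$ put $u^*:=U'u-u'$. Integration by parts gives
\[
\E\,u^*f=\E\,uf',\qquad\E(u^*)^2=\E[(u')^2+U''u^2]=:q(u).
\]
The functions $u^*$ are exactly the mean-zero elements of $C_c^\infty$, so by duality $P(U)=\sup_u\E u^2/q(u)$. Substituting $\psi=ue^{-U/2}$, we obtain the familiar formula
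\begin{equation}\label{eq:schr}
\frac1{P(U)}=\inf_{\int\psi^2dy=1}\int\Big[(\psi')^2+\Big(\frac{(U')^2}4+\frac{U''}2\Big)\psi^2\Big]dy .
\end{equation}
In particular,
\begin{equation}\label{eq:mono}
P(\beta U)\le\max(1,\beta^{-2})P(U)\qquad\forall\beta>0 .
\end{equation}

With $12$ in place of $4$, the next lemma is due to Bobkov \cite{Bob99}. The sharp version may well be known, but we have no reference and so include a proof.

\begin{lem}\label{lem:four}
A log-concave probability measure $\nu$ on $\Real$ with variance $\sigma^2$ satisfies $\DP(\nu)^2\le4\sigma^2$.
\end{lem}

\begin{proof}
Let $I(t)$ be the density of $\nu$ at its $t$-th quantile; $I$ is concave on $(0,1)$ \cite{Bob96}. We claim that $\sigma I(t)\ge t(1-t)$.

Fix $t$, and let $J(s)=a(1-s)+bs$ be a line with $J\ge I$ and $J(t)=I(t)$. The formula $\sigma^2=\iint_{s<s'}(\int_s^{s'}1/I)^2dsds'$ shows that $\sigma\ge\sigma_J$, where $\sigma_J^2$ is the variance of the truncated exponential law with profile $J$. Suppose that $a>b>0$; the other cases follow by symmetry and continuity. Write $a/b=e^{2w}$. Since $w\le2\sinh(w/2)$,
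\[
\sigma_J^2=\frac{1-w^2/\sinh^2w}{(a-b)^2}\ge\frac{\tanh^2(w/2)}{(a-b)^2}=\frac1{(\sqrt a+\sqrt b)^4}.
\]
By Cauchy--Schwarz, $J(t)\ge(\sqrt a+\sqrt b)^2t(1-t)$, and the claim follows.

The profile $t(1-t)$ belongs to the logistic law, with potential $U=2\log\cosh(y/2)$. So $\nu$ is a $\sigma$-Lipschitz image of that law. Here $(U')^2/4+U''/2\equiv1/4$, and (\ref{eq:schr}) gives $P(U)\le4$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $U\in\cC$ and $L\ge C$, and set $p:=\min(U'(L-),|U'(-L+)|)$.
\begin{enumerate}
\item If $f$ vanishes on $[-L,L]$, then $\E f^2\le4p^{-2}\E(f')^2$.
\item Some non-zero Lipschitz $f$ supported in $[-L,L]$ satisfies $\E(f')^2\le(1+C/L)\frac{p^2}4\Var f$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use $p\,\E f^2\le\E|U'|f^2\le2\E|ff'|$. For (2), say $p=U'(L-)$, and note that $p\ge c$. The function $f=e^{U/2}\sin(2\pi y/L)1_{[L/2,L]}$ satisfies $\E(f')^2\le(p/2+2\pi/L)^2\E f^2$ and $(\E f)^2\le Ce^{-cL}\E f^2$.
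\end{proof}

\subsection{The Constant $\Gamma$}

\begin{proof}[Proof of Proposition \ref{prop:Gamma}]
If $f$ depends on one coordinate only, then $\cQ(f)\ge(1-C/n)\Var f$ and $\cE(f)\le\E(f')^2$. This gives the lower bound.

For the upper bound, observe that
\begin{equation}\label{eq:Emin}
\cE(f)=\min_{s\in\Real}\Big[\sum_i\E(f_i'-s\xi_i)^2+s^2\Sigma^2\Big],
\qquad
\cQ(\scalar{\xi,\cdot})=\frac{|\xi|^2\Sigma^2}N .
\end{equation}
Since $\cQ^{1/2}$ is a seminorm dominated by the standard deviation,
\[
\cQ(f)^{1/2}\le\Big(\max_iP_i\sum_i\E(f_i'-s\xi_i)^2\Big)^{1/2}+\frac{|\xi|}{\sqrt N}\,|s|\Sigma .
\]
Now apply Cauchy--Schwarz with the minimizing $s$, and then Lemma \ref{lem:four}.
\end{proof}

To apply Theorem \ref{thm:tech}, we split the definition of $\Gamma$ into $n$ separate inequalities.

\begin{lem}\label{lem:dual}
Let $\eta\in(0,1)$ and $n\ge C/\eta$. There exist $\alpha$ and $\kappa_i\ge0$, with $|\alpha|,\kappa_i\le C/\eta^2$ and $\sum_i\kappa_i\le\Sigma^2$, such that (\ref{eq:hyp}) holds with $\Gamma_i=\Gamma+\eta$, $a_i=\xi_i$ and $a_i'=-\alpha$.
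\end{lem}

\begin{proof}
For $u=(u_i)\in C_c^\infty(\Real)^n$ set
\[
q:=\sum_iq_i(u_i),\qquad|u|^2:=\sum_i\E u_i^2,\qquad\ell_1:=\sum_i\xi_i\E u_i,\qquad\ell_2:=\sum_i\E u_i' .
\]
The additive function $f=\sum_iu_i^*$ has $\Var f=q$ and $\Cov(f,V)=\ell_2$. Let $g$ be additive with $g_i'=u_i+\xi_i\ell_1/\Sigma^2$. A direct computation gives $\Cov(f,g)=\cE(g)=|u|^2+\ell_1^2/\Sigma^2$.

If $\ell_2=0$, then $\Cov(f,g)^2\le q\,\cQ(g)\le\Gamma q\,\cE(g)$. Therefore
\[
\ell_1^2\le\Sigma^2\tilde q\quad\text{on }\ker\ell_2,\qquad\text{where }\tilde q:=(\Gamma+\eta)q-|u|^2 .
\]
By Proposition \ref{prop:Gamma}, $c\eta q\le\tilde q\le6q$. The Hahn--Banach theorem provides $\alpha$ such that $(\ell_1-\alpha\ell_2)^2\le\Sigma^2\tilde q$ for all $u$. Let $\kappa_i$ be the squared dual norm, with respect to $\tilde q$, of the $i$-th summand of $\ell_1-\alpha\ell_2$. Then $\sum_i\kappa_i\le\Sigma^2$, and (\ref{eq:hyp}) holds.

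The squared dual norm of $\ell_1$ is at most $Cn/\eta$, while that of $\ell_2$ is at least $N/6$. Hence $\alpha^2\le C/\eta$, and so $\kappa_i\le C/\eta^2$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\Gamma(L)$ be the supremum defining $\Gamma$, restricted to $f_i$ supported in $[-L,L]$. Then $\Gamma(C/\eps)\ge\Gamma-C\eps-C/n$ for small $\eps>0$. Similarly, each $P_i$ is attained up to $C\eps$ by a function supported in $[-C/\eps,C/\eps]$.
\end{lem}

\begin{proof}
Take $f$ with centered $f_i$, $\cE(f)=1$ and $\cQ(f)\ge\Gamma-\eps$. Then $\sum_i\E[f_i^2+(f_i')^2]\le C$. Choose $L\in[1/\eps,C/\eps]$ so that the region $L\le|y|\le L+1$ contributes at most $\eps$ to this sum.

Write $f_i=g_i+h_i$, where $h_i=f_i\min(1,(|y|-L)_+)$. The numbers $\E h_i$, $\E h_i'$ and $\Cov(h_i,V_i)$ are at most $Ce^{-cL}\norm{f_i}_{H^1(\mu_i)}$ in absolute value. Consequently
\[
\cQ(f)\le\cQ(g)+\sum_i\E h_i^2+C\eps,\qquad\cE(g)+\sum_i\E(h_i')^2\le1+C\eps .
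\]
We have $\cQ(g)\le\Gamma(L+1)\cE(g)$, and the two parts of Lemma \ref{lem:tail} give $\E h_i^2\le(1+C/L+C/n)\Gamma(L)\E(h_i')^2$. The first claim follows. The second has the same proof, with a single coordinate and without the terms involving $N$.
\end{proof}

\section{Transferring Variance: From Product to Uniform Measure}\label{sec:additive}

For $I\subset\{1,\dots,n\}$ write $V_I:=\sum_{j\in I}V_j$ and $Z_I(r):=\Vol\{z\in\Real^I\;;\;V_I(z)\le r\}$. By the Brunn--Minkowski inequality, $Z_I$ is log-concave.

Let $h_I$ be the density of the sum of $V_I(X)$ and an independent standard exponential variable. Then $h_I(r)\propto e^{-r}Z_I(r)$ is log-concave; this density also plays a central role in \cite[Section 4]{KM}. We omit the index when $I=\{1,\dots,n\}$, and note that $h$ has mean $E_V$. If $J=I^c$, the marginal of $\lambda_K$ on $\Real^J$ has density
\begin{equation}\label{eq:ratio}
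h_I\big(E-V_J(x_J)\big)\big/h(E)
\end{equation}
with respect to $\otimes_{j\in J}\mu_j$.

By the central limit theorem and log-concavity, the standardized density $h_I$ converges uniformly to the Gaussian density as $|I|\to\infty$. Thus (\ref{eq:ratio}) is at most $1+o(1)$ when $|J|=1$, at most $C$ when $|J|\le n/2$, and at most $C\sqrt n$ always. The next lemma is a conditional limit theorem of a classical kind (cf.\ \cite{DF}).

\begin{lem}\label{lem:clt}
Fix $D$, and let $f$ be additive with $\E f_i=0$ and $\sum_i\norm{f_i}^2_{L^4(\mu_i)}\le D$. Then
\[
\Var_{\lambda_K}f=\cQ(f)+o(1),\qquad
\int\scalar{A\nabla f,\nabla f}\le\cE(f)+o(1)\sum_i\E(f_i')^2 .
\]
\end{lem}

\begin{proof}
For $J=\{i\}$, the density (\ref{eq:ratio}) is at most $1+o(1)$ and integrates to $1$, so it tends to $1$ in $L^2(\mu_i)$. Together with $\int\scalar{\xi,\nabla f}^2\ge(\sum_i\xi_i\int f_i')^2$, this gives the second assertion.

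For the first, fix a small $\delta>0$. Choose $I$ of size $\lfloor\delta n\rfloor$ with $\sum_{i\in I}\norm{f_i}_{L^4}^2\le\delta D$. The part $f_I$ of $f$ has variance at most $C\delta D$ under both $\mu$ and $\lambda_K$, so it suffices to treat $f_J$.

Put $G_n:=(V_J-\E V_J)/\sqrt N$, and write $f_J=\theta_nG_n+Y_n$ with $Y_n$ uncorrelated with $G_n$ under $\mu$. Passing to a subsequence, $\Var G_n\to t\in(0,1)$, $\theta_n\to\theta$, and $(G_n,Y_n)\to(G,Y)$ in law, with bounded fourth moments.

The variable $G$ is Gaussian, and it is independent of $Y$. To see this, note that at most $D/\eta^2$ indices have $\norm{f_i}_{L^4}>\eta$, and these contribute $o(1)$ to $G_n$. The bivariate Lyapunov theorem applies to the remaining indices, with an error tending to $0$ with $\eta$.

The density (\ref{eq:ratio}) equals $(1-t)^{-1/2}\exp(-G_n^2/(2(1-t)))+o(1)$, uniformly. Under this weight, $G$ has mean $0$ and variance $t(1-t)$. Hence $\Var_{\lambda_K}f_J\to\theta^2t(1-t)+\E Y^2$, which is also the limit of $\cQ(f_J)$.
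\end{proof}

For a positive-definite matrix $M$, let $P(K,M)$ be the best constant in $\Var_{\lambda_K}f\le P(K,M)\int\scalar{M\nabla f,\nabla f}$.

\begin{prop}\label{prop:lower}
We have $\norm{\Cov_{\lambda_K}-A}_{op}=o(1)$ and $P(K,A)\ge\Gamma-o(1)$. For diagonal $M$, we have $P(K,M)\ge(1-o(1))\max_iP_i/M_{ii}$.
\end{prop}

\begin{proof}
For the covariance, apply Lemma \ref{lem:clt} to linear functions, for which $\cQ(\scalar{\theta,\cdot})=\scalar{A\theta,\theta}$. For the two lower bounds, apply it to the functions given by Lemma \ref{lem:compact}. This is permitted because $\sup|f_i|^2\le C(L,\Lambda)\E(f_i')^2$ when $f_i$ is supported in $[-L,L]$.
\end{proof}

\section{Transferring Curvature: From the Boundary to One Coordinate}\label{sec:bath}

\subsection{Hardy-Type Inequalities}

Denote the slack in the constraint by $S:=E-V$. The first two estimates below use the radial vector field, as in \cite[Section 5]{KM}.

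\begin{lem}\label{lem:hardy}
For every Lipschitz $g$ on $K$:
\begin{enumerate}
\item $\oint g^2\le C\hn g^2$;
\item $\int_{\{S\le s\}}g^2\le Cs\hn g^2$ for $0<s\le1$;
\item $\int_{\{S\ge s\}}g^2\le Cs^{-1}\hn g^2$ for $1\le s\le\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\partial K$ we have $\scalar{x,\nabla V}\ge E$. Thus $E\oint g^2\le\int(ng^2+2g\scalar{x,\nabla g})$, and (\ref{eq:basic}) gives (1). In the same way, $\frac d{dt}\int_{tK}g^2\le Cn\hn g^2$ for $t\in[1/2,1]$. Since $\{S<s\}\subset K\setminus(1-s/E)K$, this gives (2).

For (3), choose $\ell\le C$ so that each point of $K$ has at most $n/4$ coordinates with $|x_j|\ge\ell$. Let $\zeta$ be the odd function equal to $\min(y,2\ell-y)_+$ for $y\ge0$, and put $w(x):=(\zeta(x_j))_j$. On $K$ we have $\dv w\ge n/2$, $|w|\le C\sqrt n$ and $|\scalar{w,\nabla V}|\le Cn$.

The field $\min(S,\sqrt n)g^2w$ vanishes on $\partial K$, so its divergence integrates to $0$. This yields $\frac n2\int\min(S,\sqrt n)g^2\le Cn\hn g^2$.
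\end{proof}

\subsection{A Random Heat Bath}

For the rest of this section $K$ is smooth. We choose the following parameters, in this order:
\begin{itemize}
\item a large $L$;
\item a small $\delta$ with $\sqrt\delta\,(1+\Lambda(L))\le1/L$;
\item $L'$ such that $\E(U-L')_+\le\delta/4$ for all $U\in\cC$;
\item a large integer $b_0$.
\end{itemize}
The constants $c',C'$ may depend on all of these, but not on $n$. We take $n$ large last. Set
\[
\Theta(x):=\frac1n\sum_j\big(m_j-\min(V_j(x_j),L')\big).
\]

Fix an index $i$, and let $k:=\lceil\delta^{-4}\rceil$. Choose $b$ uniformly from $\{2b_0,4b_0,\dots,2^kb_0\}$. Then choose the \emph{bath} $B$ uniformly among the $b$-element subsets of $\{1,\dots,n\}\setminus\{i\}$. Write $m_B:=\sum_{j\in B}m_j$, and let $\nabla_B$ be the gradient in the bath variables. For every $g$,
\begin{equation}\label{eq:small}
\E_B\norm{\nabla_Bg}^2\le\frac{C'}n\norm{\nabla g}^2 .
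\end{equation}
The size of the bath is random so that the next lemma holds at \emph{every} point of $K$.

\begin{lem}\label{lem:lln}
For all $x\in K$ we have $\P_B(V_B(x)>m_B+\delta b)\le C\delta$. If $\Theta(x)\le\delta$, then also $\P_B(V_B(x)<m_B-4\delta b)\le\delta$.
\end{lem}

\begin{proof}
Let $j\ne i$ be a uniformly random index, and put $Y:=V_j(x_j)$. Then $\E Y\le C$ and $\E(Y-m_j)\le C/n$. The probability that $B$ contains an index with $V_j(x_j)>\delta^3b$ is at most
\[
\frac1k\sum_bb\,\P(Y>\delta^3b)\le\frac{2\E Y}{k\delta^3}\le C\delta .
\]
Given $b$, the sum $\sum_{j\in B}(\min(V_j(x_j),\delta^3b)-m_j)$ has mean at most $Cb/n$ and variance at most $Cb(\delta^3b+1)$. Chebyshev's inequality gives the first claim.

For the second, apply Chebyshev's inequality to $\sum_{j\in B}(m_j-\min(V_j(x_j),L'))$. Its mean is at most $2\delta b$, and its variance is at most $b(L'+C)^2$.
\end{proof}

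Write $Z:=Z_B$, and let $\beta:=Z'/Z$ be the \emph{inverse temperature} of the bath. It is non-increasing on $(0,\infty)$.

\begin{lem}\label{lem:temp}
If $b_0$ is large enough, then:
\begin{enumerate}
\item $\beta(r)\ge1-C\delta$ for $0<r\le m_B+4\delta b$, and $\beta(r)\le1+C\delta$ for $r\ge m_B-4\delta b$.
\item Suppose that $0<R\le m_B+4\delta b$ and $\beta(R)\le1/\delta$. Then $R\ge\Lambda(L)+1$. For $0\le s\le\Lambda(L)$, both $Z(R-s)$ and $Z'(R-s)/\beta(R)$ equal $(1+O(\delta))Z(R)e^{-\beta(R)s}$.
\end{enumerate}
\end{lem}

\begin{proof}
The probability density proportional to $Z(r)e^{-\tau r}$ is log-concave. Its mean is $r_\tau:=1/\tau+\sum_{j\in B}\E_\tau V_j$, and its variance is $-dr_\tau/d\tau$. Both are at least $c(\delta)b$ for $\tau\in[1/2,2/\delta]$, and at least $cb$ for $\tau\in[1/2,2]$.

The logarithmic derivative of a log-concave density of variance $\sigma^2$ is $O(1/\sigma)$ within distance $c\sigma$ of its mean. Hence
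\[
|\beta(r)-\tau|\le C(\delta)/\sqrt b\qquad\text{if }|r-r_\tau|\le\Lambda(L)\text{ and }\tau\in[1/2,2/\delta].
\]
Since $r_1=m_B+1$, taking $\tau=1\mp C\delta$ gives (1). In (2), monotonicity of $\beta$ forces $R=r_\tau$ for some $\tau\in[1/2,2/\delta]$, and the claim follows from the same estimate.
\end{proof}

\subsection{Averaging Over the Bath}

Define two functions on $K$:
\[
r:=S+V_B,\qquad R:=r+V_i .
\]
The first does not depend on the bath variables. The second depends on neither the bath variables nor $x_i$.

Fixing the coordinates outside $B$ leaves the fiber $K_r:=\{z\in\Real^B\;;\;V_B(z)\le r\}$. We equip its boundary with the measure $d\varsigma:=d\mathcal H^{b-1}/|\nabla V_B|$, whose total mass is $Z'(r)$. By the coarea formula, for $g\ge0$,
\begin{equation}\label{eq:coarea}
\oint g\ge\frac1{\Vol K}\int_{\{r>0\}}\Big(\int_{\partial K_r}g\,d\varsigma\Big)dx_{B^c}.
\end{equation}

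Let $\bar g$ be the average of $g$ over $K_r$. For $\delta\le r\le Cb$ we claim that
\begin{equation}\label{eq:fiber}
\int_{K_r}(g-\bar g)^2dz+\int_{\partial K_r}(g-\bar g)^2d\varsigma\le C'\int_{K_r}|\nabla_Bg|^2dz .
\end{equation}
The fiber has diameter at most $Cb$, so the first term is bounded by the Payne--Weinberger inequality $\DP\le{\rm diam}/\pi$ for convex bodies \cite{PW}. The second term is then bounded as in Lemma \ref{lem:hardy}(1), using $\scalar{z,\nabla V_B}\ge r$ on $\partial K_r$. It follows from (\ref{eq:fiber}) that
\begin{equation}\label{eq:fiber2}
(1-\delta)\min(\beta(r),1/\delta)\int_{K_r}g^2dz\le\int_{\partial K_r}g^2d\varsigma+C'\int_{K_r}|\nabla_Bg|^2dz .
\end{equation}

Consider the window $W:=\{|x_i|\le L\}$ and the sets
\[
\cG:=\{R\le m_B+4\delta b,\ \beta(R)\le1/\delta\},\qquad\cG_0:=\{|R-m_B|\le4\delta b\}\subset\cG .
\]

\begin{lem}\label{lem:good}
Let $g$ and $\phi$ be Lipschitz, with $\phi$ vanishing on $\{\Theta\ge\delta\}$. Then:
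\begin{enumerate}
\item $\norm g^2\le\oint g^2+C\delta\hn g^2$;
\item $\E_B\int_{W\setminus\cG}g^2\le C\delta\hn g^2$;
\item $\E_B\int_{W\setminus\cG_0}\phi^2\le C\delta\hn\phi^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal N:=\{\delta\le r\le m_B+2\delta b\}$, which is a union of fibers. Outside $\mathcal N$ we have $S<\delta$, or $S>\delta b$, or $V_B>m_B+\delta b$. So Lemmas \ref{lem:hardy} and \ref{lem:lln} give $\E_B\int_{\mathcal N^c}g^2\le C\delta\hn g^2$, and likewise for $\phi$.

On $\mathcal N$ we have $\beta(r)\ge1-C\delta$. Integrating (\ref{eq:fiber2}), and using (\ref{eq:coarea}) and (\ref{eq:small}), we obtain (1).

On $W\cap\mathcal N$ we have $R\le m_B+4\delta b$. A point of this set which is not in $\cG$ has $\beta(r)\ge\beta(R)>1/\delta$. Integrating (\ref{eq:fiber2}) over such fibers and using Lemma \ref{lem:hardy}(1), we obtain (2). A point of $W\cap\mathcal N$ which is not in $\cG_0$ has $V_B\le R<m_B-4\delta b$, so (3) follows from Lemma \ref{lem:lln}.
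\end{proof}

Now fix $B$ and the coordinates outside $B\cup\{i\}$, and suppose that we are in $\cG$. Write $y:=x_i$, and consider the convex set and the measure
\[
F:=\{(y,z)\;;\;|y|\le L,\ z\in K_{R-V_i(y)}\},\qquad d\nu:=Z(R)e^{-\beta(R)V_i(y)}dy .
\]
Let $\norm\cdot_F$ be the norm of $L^2(F,dy\,dz)$, and put
\[
\cB_F(h):=\norm{\partial_ih}_F^2+\int_{-L}^LV_i''(y)\int_{\partial K_{R-V_i(y)}}h^2\,d\varsigma\,dy .
\]

\begin{lem}\label{lem:window}
Let $h$ be smooth and vanish near $|y|=L$. Let $u(y):=\bar h(y)$ be its fiber average, and set $e:=C'\log^2n\,\norm{\nabla_Bh}_F\norm{\nabla h}_F$. Then
\begin{gather}
\norm h_F^2\le(1+C\delta)\int u^2d\nu+e,\qquad
\norm{u'-\overline{\partial_ih}}_F^2\le e,\label{eq:w1}\\
\int\big[(u')^2+\beta(R)V_i''u^2\big]d\nu\le(1+C\delta)\cB_F(h)+e .\label{eq:w2}
\end{gather}
\end{lem}

\begin{proof}
Differentiating the average gives
\[
u'=\overline{\partial_ih}-\frac{V_i'(y)}{Z(r)}\int_{\partial K_r}(h-u)\,d\varsigma,\qquad r=R-V_i(y).
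\]
So (\ref{eq:w1}) follows from (\ref{eq:fiber}) and Lemma \ref{lem:temp}(2). The same facts, with Jensen's inequality, reduce (\ref{eq:w2}) to
\begin{equation}\label{eq:trace}
\int_{-L}^LV_i''(y)\int_{\partial K_{R-V_i(y)}}(h-u)^2d\varsigma\,dy\le e .
\end{equation}
We cannot simply use (\ref{eq:fiber}) here, since $V_i''$ may be of order $n^3$.

Let $\varrho(y,\theta)$, $\theta\in S^{b-1}$, be the radial function of $K_{R-V_i(y)}$. Since $1\le R-V_i(y)\le Cb$, we have $c'\le\varrho\le C'$ and $|\partial_y\varrho|\le C'$. In the coordinates $z=s\varrho(y,\theta)\theta$, we have $dz\ge c'ds\,d\theta$ for $s\in[1/2,1]$, and $d\varsigma\le C'd\theta$.

Regard $w(y,s):=h(y,s\varrho(y,\theta)\theta)-u(y)$ as a function with values in $L^2(S^{b-1})$. With norms taken in $L^2([-L,L]\times[1/2,1])$,
\[
\norm w_2+\norm{\partial_sw}_2\le p:=C'\norm{\nabla_Bh}_F,\qquad
\norm{\partial_yw}_2\le p':=C'\norm{\nabla h}_F .
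\]
For $l\ge1$, let $w_l(y)$ be the average of $w(y,s)$ over $s\in[1-2^{-l},1]$. Then, in $L^2([-L,L])$,
\[
\norm{w_l-w(\cdot,1)}_2\le2^{-l/2}p,\qquad\norm{w_l'}_2\le2^{l/2}p' .
\]
A function $f$ vanishing at $\pm L$ satisfies $\sup|f|^2\le2\norm f_2\norm{f'}_2$. Therefore $\sup_y|w_1|^2$ and each $\sup_y|w_{l+1}-w_l|^2$ are at most $Cpp'$.

Take $l=\lceil3\log_2n\rceil$. Since $\int_{-L}^LV_i''\le C'$ and $V_i''\le C'n^3$ on $[-L,L]$,
\[
\int_{-L}^LV_i''|w(y,1)|^2dy\le C'l^2pp'+C'n^32^{-l}p^2 .
\]
This proves (\ref{eq:trace}).
\end{proof}

\section{Putting Everything Together}\label{sec:proofs}

\subsection{Proof of Main Technical Theorem}

In this subsection $C$ may also depend on $D$. Let $\chi$ equal $1$ on $\{\Theta\le\delta/2\}$, equal $0$ on $\{\Theta\ge\delta\}$, and be affine in $\Theta$ in between. Then $|\nabla\chi|\le C'/\sqrt n$. Since $\E_\mu\Theta\le\delta/4$ and $\lambda_K\le C\sqrt n\,\mu$, Hoeffding's inequality gives $\lambda_K\{\chi\ne1\}=o(1)$.

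Fix $i$ and write $g:=v_i$. Taking $s=0$ in (\ref{eq:hyp}) shows that $\Gamma_i\ge P_i\ge1$. Choose smooth functions $\omega_0,\omega_1$ of $x_i$ with $\omega_0^2+\omega_1^2=1$ and derivatives bounded by $C/L$. We require that $\omega_0=1$ on $[-L/2,L/2]$, and that $\omega_0$ is supported in $(-L,L)$. For $h:=\omega_0g$ and $h_1:=\omega_1g$,
\begin{equation}\label{eq:ims}
\norm g^2=\norm h^2+\norm{h_1}^2,\qquad\cB_i(h)+\cB_i(h_1)\le\cB_i(g)+CL^{-2}\norm g^2 .
\end{equation}

\emph{Step 1: the tail.} Define $p>0$ by $p^2/4=(1-C/L)/\Gamma_i$. By Lemma \ref{lem:tail}(2), $|V_i'|\ge p$ on the support of $h_1$. Expanding $(\partial_ih_1-\frac p2{\rm sign}(x_i)h_1)^2\ge0$ and integrating by parts,
\[
\int(\partial_ih_1)^2\ge\frac p2\oint|V_i'|h_1^2-\frac{p^2}4\norm{h_1}^2\ge\frac{p^2}2\oint h_1^2-\frac{p^2}4\norm{h_1}^2 .
\]
Lemma \ref{lem:good}(1) now gives
\begin{equation}\label{eq:step1}
\norm{h_1}^2\le(1+C/L)\Gamma_i\cB_i(h_1)+C\delta\hn g^2 .
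\end{equation}

\emph{Step 2: the window.} Consider a slice $F$ in $\cG$, with $u$ and $e$ as in Lemma \ref{lem:window}. There $\beta(R)\ge1-C\delta$. So (\ref{eq:mono}) and Lemma \ref{lem:window} give
\begin{equation}\label{eq:step2}
\norm h_F^2\le(1+C\delta)\Gamma_i\cB_F(h)+Ce .
\end{equation}

Suppose next that $F$ lies in $\cG_0$, so that $|\beta(R)-1|\le C\delta$. On $[-L,L]$, each of the measures $Z(R-V_i(y))dy$, $\nu$ and $\beta(R)\nu$ then has density $1+O(1/L)$ with respect to $\Vol(F)\mu_i$. Let $\phi_F$ be the average of $\phi$ over $F$. By the Payne--Weinberger inequality,
\[
\norm{\phi-\phi_F}_F^2\le C'\big(\norm{\partial_i\phi}_F^2+\norm{\nabla_B\phi}_F^2\big).
\]
Apply (\ref{eq:hyp}) to $u$ with $s=\phi_F/\sqrt n$, and multiply by $\Vol(F)$. In the linear term, replace $u'$ by $\overline{\partial_ih}$ using (\ref{eq:w1}), and then replace $\phi_F$ by $\phi$. With Lemma \ref{lem:window} and Cauchy--Schwarz, we obtain
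\begin{multline}\label{eq:step3}
\norm h_F^2+\frac2{\sqrt n}\int_F\phi\,(a_ih+a_i'\partial_ih)\,dy\,dz
\le\Big(1+\frac CL\Big)\Gamma_i\cB_F(h)+\frac{\kappa_i}n\norm\phi_F^2+Ce\\
+\frac CL\Big(\norm h_F^2+\norm{\partial_ih}_F^2+\frac1n\norm\phi_F^2\Big)
+\frac{C'}n\big(\norm{\partial_i\phi}_F^2+\norm{\nabla_B\phi}_F^2\big).
\end{multline}

\emph{Step 3: summation.} Integrate (\ref{eq:step3}) over the slices in $\cG_0$, and (\ref{eq:step2}) over those in $\cG\setminus\cG_0$. Divide by $\Vol K$ and average over $B$. By (\ref{eq:coarea}), the terms $\cB_F(h)$ contribute at most $\cB_i(h)$. By (\ref{eq:small}), the terms $e$ contribute at most $C'n^{-1/2}\log^2n\,\hn g^2$.

Three pieces of $\norm h^2+2n^{-1/2}\int\phi\,(a_ig+a_i'\partial_ig)$ have not yet been counted:
\begin{itemize}
\item The integral of $h^2$ outside $\cG$ is at most $C\delta\hn g^2$ on average, by Lemma \ref{lem:good}(2).
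\item The linear term in $h$ outside $\cG_0$ is at most $C\sqrt{\delta/n}\,\hn\phi\hn g$ on average, by Lemma \ref{lem:good}(3).
\item The linear term in $g-h$ is at most $Cn^{-1/2}\norm{\phi1_{\{|x_i|\ge L/2\}}}\,\hn g$.
\end{itemize}
Add these to (\ref{eq:step1}), use (\ref{eq:ims}), and sum over $i$. By (\ref{eq:basic}), $\sum_i1_{\{|x_i|\ge L/2\}}\le Cn/L$ on $K$. The last term of (\ref{eq:step3}) sums to at most $C'\norm{\nabla\phi}^2/n$.

We arrive at the conclusion of Theorem \ref{thm:tech}, with $CL^{-1/2}+o(1)$ in place of $\eps$. Taking $L$ large completes the proof. \qed

\subsection{Reduction to Smooth Bodies}\label{subsec:smoothing}

Let $K$ be any generalized Orlicz ball of growth $\Lambda$. Split the measure $V_i''$ into its restrictions to the intervals $[l,l+1)$, $l\in\mathbb Z$. Their masses are bounded by numbers $M_l\ge1$ which depend only on $\Lambda$. Convolve the $l$-th piece with an even mollifier of width $2^{-|l|-2}n^{-3}/M_l$.

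This produces a smooth convex $\tilde V_i$ with $V_i\le\tilde V_i\le V_i+n^{-3}$. The body $\tilde K:=\{\sum_i\tilde V_i\le E\}$ satisfies $\{S\ge n^{-2}\}\subset\tilde K\subset K$.

After translating, subtracting constants and rescaling the coordinates by factors $1+O(n^{-3})$, the body $\tilde K$ is smooth in our sense, for a larger $\Lambda$ depending only on the original one. The densities of the $\mu_i$ change by factors $1+O(n^{-3})$. So $A$, $\Gamma$ and the $P_i$ change by factors $1+o(1)$.

Let $f$ be a function on $K$ with mean zero on $\tilde K$. Lemma \ref{lem:hardy}(2) gives
\[
\norm f^2\le P(\tilde K,M)\int\scalar{M\nabla f,\nabla f}+Cn^{-2}\hn f^2 .
\]
Hence $P(K,M)\le(1+o(1))P(\tilde K,M)+o(1)$ whenever $M\ge\gamma\,\Id$. It therefore suffices to prove the upper bounds for smooth $K$.

For smooth $K$, let $\lambda:=1/P(K,M)$, let $f$ be a corresponding eigenfunction, and put $v:=M\nabla f$. The field $v$ is smooth and tangent to $\partial K$, and $\dv v=-\lambda f$. Normalize it by $\int\scalar{M^{-1}v,v}=1$. Then
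\begin{equation}\label{eq:reilly}
\lambda=\int(\dv v)^2=\int\tr\big((Dv)^2\big)+\sum_i\oint V_i''v_i^2 .
\end{equation}
This is the Reilly formula. To verify it, integrate $\dv(v\dv v-(Dv)v)$, and differentiate the boundary relation $\scalar{v,\nabla V}=0$ along $v$.

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:lower} and affine invariance, it remains to show that $P(K,A)\le\Gamma+o(1)$ for smooth $K$. Take $M=A$ above. Fix $\eta\in(0,1)$, and suppose to the contrary that
\begin{equation}\label{eq:contra}
\lambda(\Gamma+\eta)\le1-\eta .
\end{equation}
Linear functions show that $\Gamma\ge1$, so $\lambda\le1$. Put $\psi:=\scalar{\xi,v}/\Sigma$. The normalization of $v$ reads $\norm v^2+\norm\psi^2=1$, and it implies $\norm v^2\ge\gamma$.

Let $H:=A^{1/2}(\nabla^2f)A^{1/2}$. Then $Dv=A^{1/2}HA^{-1/2}$ and $\tr((Dv)^2)=|H|^2$, in Hilbert--Schmidt norm. So (\ref{eq:reilly}) gives $\hn v+\hn\psi\le C$.

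We have $A^{\pm1/2}=\Id+t_\pm\,\xi\otimes\xi$ with $|t_\pm|\le C/n$. Since $|\xi_i|\le C$, it follows that $\sum_i(\partial_iv_i-H_{ii})^2\le C|H|^2/n$. Thus (\ref{eq:reilly}) becomes
\begin{equation}\label{eq:f1}
\lambda=\cB+\mathcal O+o(1),\qquad\cB:=\sum_i\cB_i(v_i),\qquad\mathcal O:=\sum_{i\ne j}\int H_{ij}^2 .
\end{equation}

Apply Theorem \ref{thm:tech} with $\eps\le\eta/2$ and the coefficients from Lemma \ref{lem:dual}. The choice $\phi=0$ gives
\begin{equation}\label{eq:f2}
\gamma\le\norm v^2\le C\cB+C\eps .
\end{equation}
Next take $\phi=\sqrt n\,\chi\psi/\Sigma$. The linear term equals $2\int\chi\psi(\psi-\alpha\Sigma^{-1}\dv v)=2\int\chi\psi^2+o(1)$. Since $\sum_i\kappa_i\le\Sigma^2$ and $2\chi-\chi^2=1-(1-\chi)^2$, we obtain
\begin{equation}\label{eq:f3}
1\le(1+\eps)(\Gamma+\eta)\cB+\norm{(1-\chi)\psi}^2+C\eps .
\end{equation}

We bound $(1-\chi)\psi$ by the Poincar\'e inequality of $K$ itself, using the off-diagonal energy $\mathcal O$. We have $A^{1/2}\nabla\psi=H\xi/\sqrt N$. The diagonal part of $H$ contributes at most $C|H|/\sqrt n$ to this vector, and $|\xi|^2/N\le1-\gamma$. Hence
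\[
\int\scalar{A\nabla\psi,\nabla\psi}\le(1-\gamma)\mathcal O+o(1).
\]
The function $(1-\chi)\psi$ is supported on a set of measure at most $\eps$, so its variance is at least $(1-\eps)\norm{(1-\chi)\psi}^2$. Since $|\nabla\chi|\le\eps$, the definition of $\lambda$ yields
\begin{equation}\label{eq:f4}
\lambda\norm{(1-\chi)\psi}^2\le(1-\gamma)\mathcal O+C\eps .
\end{equation}

Multiply (\ref{eq:f3}) by $\lambda$, and insert (\ref{eq:contra}), (\ref{eq:f1}) and (\ref{eq:f4}):
\[
\cB+\mathcal O\le(1-\eta/2)\cB+(1-\gamma)\mathcal O+C\eps .
\]
Thus $\cB\le C\eps/\eta$. This contradicts (\ref{eq:f2}) once $\eps$ is small in terms of $\eta$ and $\Lambda$. So (\ref{eq:contra}) fails for all large $n$. As $\eta$ was arbitrary, $P(K,A)\le\Gamma+o(1)$. \qed

\subsection{Proofs of Remaining Statements}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
By Theorem \ref{thm:main} and Proposition \ref{prop:Gamma}, the inequality
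\[
\Var_{\lambda_\Omega}f\le5\int\scalar{\Cov_{\lambda_\Omega}\nabla f,\nabla f}\,d\lambda_\Omega
\]
holds for the isotropic image of $K$ when $n\ge n_0(\Lambda)$. It is affinely invariant, so it holds for every invertible affine image. Bounding the covariance by its operator norm gives the assertion. Optimality of $\sqrt5$ follows from Example \ref{ex:2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ensembles}]
Let $\sigma_i$ again denote the original standard deviations. Dilate $K$ so that $\max_i\sigma_i^2P_i=1$; then all $\sigma_i\le1$. In the normalized coordinates, the original squared Poincar\'e constant is $P(K,M)$ with $M={\rm diag}(\sigma_i^{-2})$. Proposition \ref{prop:lower} gives $P(K,M)\ge1-o(1)$.

For the reverse inequality we may assume that $K$ is smooth. Now $\sum_i\sigma_i^2\norm{v_i}^2=1$ and $\tr((Dv)^2)=\sum_{i,j}\sigma_i^2\sigma_j^{-2}(\partial_jv_i)^2$. So by (\ref{eq:reilly}), both $\sum_i\cB_i(v_i)$ and $\sum_i\sigma_i^2\norm{\nabla v_i}^2$ are at most $\lambda$.

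Apply Theorem \ref{thm:tech} to the field $(\sigma_iv_i)_i$, with $\phi=0$, $\Gamma_i=P_i$ and $a_i=a_i'=\kappa_i=0$. We obtain $1\le(1+\eps)\lambda+\eps(1+\lambda)$, so $P(K,M)\le1+o(1)$.

The second assertion follows from Lemma \ref{lem:four}, because by Proposition \ref{prop:lower} the $i$-th original coordinate has variance $(1+o(1))\sigma_i^2$ under $\lambda_K$.
\end{proof}

\subsection{Confirmation of Examples \ref{ex:1} and \ref{ex:2}}\label{subsec:examples}

In Example \ref{ex:1} we have $\tau\E_\tau V_i\in[1/P,1]$ for every $\tau>0$. So the normalization (\ref{eq:level}) requires a factor $\tau\in[P^{-2},2P]$. The resulting potentials lie in a compact family depending only on $P$, which provides $\Lambda$.

\smallskip
In Example \ref{ex:2} all the $V_i$ equal a single function, so $\Lambda$ depends only on $(a,t,k)$. By Theorem \ref{thm:main} and Proposition \ref{prop:Gamma}, it suffices to find additive functions with $\cQ/\cE$ close to $5$. We take all the $f_i$ equal, so that this ratio does not depend on $n$.

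First let $k=\infty$, so that the $\mu_i$ live on $[0,\infty)$. Let $X$ be a normalized coordinate. Write $V_1=\xi_1X+G$, and put $\rho^2:=\Var G$. Since $G$ is uncorrelated with $X$, we have $\Sigma^2=n\rho^2$. For $f_i=G-\theta\xi_1X=V_1-(1+\theta)\xi_1X$, formula (\ref{eq:Emin}) gives
\[
\frac{\cQ(f)}n=(1+\theta)^2\frac{\xi_1^2\rho^2}{\xi_1^2+\rho^2},\qquad
\frac{\cE(f)}n\le\E(G')^2+\theta^2\rho^2 .
\]
Choosing $\theta=\E(G')^2/\rho^2$, we get
\[
\frac{\cQ(f)}{\cE(f)}\ge\frac{\xi_1^2}{\xi_1^2+\rho^2}\Big(1+\frac{\Var G}{\E(G')^2}\Big).
\]

As $t\downarrow0$, the measure $\mu_1$ tends to the exponential law, $\xi_1\to1$ and $\rho\to0$. Up to an additive constant, $G/t$ tends to $e^{ay}-ay/(1-a)^2$. By dominated convergence, the right-hand side above tends to
\[
1+\frac{(1-2a)^{-1}+O(1)}{a^2(1-2a)^{-1}+O(1)},
\]
and this tends to $5$ as $a\uparrow1/2$.

Finally, for fixed $a$ and $t$, the function $f_i$ is a linear combination of $y$ and $e^{ay}$, and so is defined on all of $\Real$. As $k\to\infty$, its ratio $\cQ(f)/\cE(f)$ converges to the value at $k=\infty$. This confirms Example \ref{ex:2}.

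\end{document}
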